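# On the splitting of the Ortho-II peak in the ensemble of interacting Cu-O chain fragments.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oxygen structure factor of the chain-fragment model of YBa₂Cu₃O₆₊ₓ has been known to leading order in the interchain repulsion. We obtain it, with proofs, at strong coupling, in the limit of low temperature and $x$ close to 1/2. The outcome depends on one explicit number $t$. For $t>1$ the logarithmic term in the free energy of a fragment produces a regular array of antiphase walls across the chains. The Ortho-II reflection is then replaced by satellites, whose limiting positions and weights are found exactly. For $t\le1$ there is no splitting, and for small $t$ there is Ortho-II long-range order. Cooling at fixed $x$ slightly above 1/2 ends in the split regime, however weak the repulsion.

## I. Introduction.

Oxygen in the basal planes of YBa₂Cu₃O₆₊ₓ forms linear Cu-O-…-O-Cu chain fragments (CFs). Near $x=1/2$, oxygen-rich and oxygen-poor chains alternate. This Ortho-II structure gives a reflection at $(1/2,0)$ [1]. It is usually described by the ASYNNNI lattice gas [2], whose structure factor has been calculated by mean-field and Monte Carlo methods [3]. Electronic degrees of freedom were added in Refs. [4–7].

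Uimin [4] summed over the charge states of a CF with $m$ oxygen atoms and obtained the free energy

$$m\phi(m)=m\phi_1+\phi_2-\tfrac T2\ln m. \tag{1}$$

He found the structure factor of one chain. He then included the repulsion $V_3$ between adjacent chains by keeping the leading power of $V_3/T$ at each chain separation (Eqs. (46) and (47) of Ref. [4]). Haugerud, Uimin and Selke [7] noted that $\phi(m)$ has its minimum at an exponentially large length. They inferred that the logarithm can matter only near $x=1$ and omitted it from their simulations. To our knowledge there is no controlled calculation for model (1) when $V_3/T$ is not small.

We give such a calculation near $x=1/2$ and find that the logarithm is decisive there. Consider a wall which runs across the chains and exchanges the rich and poor ones. It creates one new CF for every two chains. This costs a factor $e^{-\phi_2/T}$, but gains a factor of the order of the square root of the CF length. The CFs of Ortho-II are so long that the gain can exceed the cost. Walls then enter at a regular spacing, and the reflection splits along the chain direction. This effect is distinct from the dip in the diffuse intensity found in Ref. [4] for $x>0.757$.

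Describing a modulated phase as an array of walls is a classical idea [8,9]. For ground states of Ising models with competing interactions, the energy of such arrays was established rigorously in Ref. [10]. Here the walls have positive energy and are produced by entropy alone.

Section II introduces the walls and the small defects that compete with them. Section III contains the main theorem, and Section IV translates it into temperature and oxygen content. The longer estimates are placed in the Appendixes.

We now fix the notation. The oxygen sites are $(\alpha,i)$ with $0\le\alpha,i\le N$ and $N$ even. The index $\alpha$ labels the chains, which we draw vertically. As in Ref. [4], the O(5) positions are empty. The occupation numbers are $n=0,1$. On the frame of the square, even chains are fixed empty and odd chains occupied.

A bond joins $(\alpha,i)$ to $(\alpha+1,i)$. It is *wrong* if the two occupations are equal. Let $Y_{00}$ and $Y_{11}$ count the two kinds of wrong bonds, and let $Y=Y_{00}+Y_{11}$. We absorb $\phi_1$ into the chemical potential $\mu$ and take $0<\mu<2V_3$, where Ortho-II is the ground state. Sharing $\mu$ between the two bonds of each site gives the Gibbs weight

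$$W=u^{Y_{00}}v^{Y_{11}}\prod_{\rm CFs}\lambda\sqrt m,\qquad \lambda=e^{-\phi_2/T},\quad u=e^{-\mu/2T},\quad v=e^{-(2V_3-\mu)/2T}. \tag{2}$$

We write $Z=\sum W$ and assume $\phi_2>0$.

Put $\sigma=(-1)^\alpha(1-2n)$. Let $G$ be any limit point, as $N\to\infty$, of the space-averaged correlation function:

$$G(\alpha,r)=\lim N^{-2}\sum_{\bf r}\langle\sigma_{\bf r}\sigma_{{\bf r}+(\alpha,r)}\rangle=\int e^{i(k_x\alpha+k_yr)}\,d\nu({\bf k}). \tag{3}$$

The probability measure $\nu$ is the structure factor at ${\bf q}=(\pi,0)+{\bf k}$, including Bragg and diffuse parts. Thus $\nu(\{0\})$ is the weight of the Ortho-II Bragg peak. We allow $\mu$ to depend on $N$ provided it converges, which covers the case of prescribed $x$. This changes $\ln W$ by $o(N^2)$. Such terms, and boundary terms, are omitted below.

By the *dilute limit* we mean any sequence of parameters with

$$u\to0,\qquad \epsilon=\lambda b^{5/2}\to0,\qquad\text{where } b=1/(1-v). \tag{4}$$

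It is taken after $N\to\infty$, and $o(\cdot)$ and $\sim$ refer to it. The letters $C,c$ denote positive constants, and $\asymp$ means equality up to bounded factors.

## II. Walls and defects in the ensemble of CFs.

### A. Links and loops.

An end of a CF which is not on the frame lies between two sites. It is a *start* if the oxygen is above it, and a *stop* otherwise. For two adjacent chains, list the ends of both by height. At equal heights, put the end on the even chain first. Link the first end to the second, the third to the fourth, and so on.

Each end in the list switches the bonds from right to wrong or back. Hence the links span exactly the wrong bonds, and every link joins a start to a stop. If $d$ is the height of the stop minus that of the start, the link carries the weight

$$\omega(d)=v^d\quad(d\ge0),\qquad \omega(d)=u^{-d}\quad(d\le0). \tag{5}$$

Note that $\sum_d\omega(d)\sim b$.

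A link is *crossing* if its ends lie on different chains, and *turning* otherwise. Every end has one link on its left and one on its right, so the links form closed loops. Deleting the ends of one loop from the lists leaves all other links unchanged.

### B. Islands on oxygen-poor chains.

An *island* is a CF whose two ends form a loop. It has oxygen on both sides and weight $\lambda\sqrt m\,v^{2m}$. By the rule for equal heights, one neighbouring vacancy also has oxygen on both sides: the one above the island on an odd chain, the one below on an even chain. We attach this vacancy to the island and obtain a block of $m+1$ sites.

Delete all islands. They can be restored only as disjoint blocks inside intervals of vacancies which have oxygen on both sides. Let $\zeta_k$ be the partition function of blocks in an interval of $k$ sites, and define $p_0$ by

$$e^{-p_0}+\sum_{m\ge1}\lambda\sqrt m\,v^{2m}e^{-p_0(m+1)}=1. \tag{6}$$

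The terms of Eq. (6) are the probabilities of steps $1$ and $m+1$ of a renewal process, and $\zeta_ke^{-p_0k}$ is the probability of visiting $k$. The probability of jumping over $k$ is at most $\sum m\lambda\sqrt m\,v^{2m}\le C\epsilon$. Therefore

$$(1-C\epsilon)e^{p_0k}\le\zeta_k\le e^{p_0k},\qquad bp_0\le C\epsilon. \tag{7}$$

### C. Cuts of oxygen-rich chains.

A *cut* is a loop of the following form. On one chain it has a stop and, $k$ sites higher, a start; these bound its *gap*. On each side, one of two things happens:

- The two ends are linked to each other.
- They are linked to the ends of a CF on the adjacent chain. This CF covers the gap, and its ends are linked to each other on the far side.

Any ends inside the gap are linked in consecutive pairs on both sides, so they belong to islands. Once the islands are gone, we can delete every cut by filling its gap and emptying its side CFs. We call the remaining configuration the *skeleton* and its CFs *runs*. No loop of the skeleton is an island or a cut.

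The total weight of cuts with a given position of the lower edge of the gap is

$$y=\lambda\sum_{k\ge1}(u^k+\chi_k)^2,\qquad \chi_k=\lambda\sum_{m\ge k}(m-k+1)\sqrt m\,v^{2m-k}. \tag{8}$$

This excludes the square roots of the lengths of the pieces into which the run is divided. Putting $m=k+j$ gives $\chi_k\asymp\lambda b^2v^k\sqrt{k+b}$. Hence

$$y\asymp\lambda(u^2+\epsilon^2v^2b), \tag{9}$$

and cuts of height much greater than $b$ carry a vanishing fraction of $y$. Define

$$f=\Big(\frac{\sqrt\pi}2y\Big)^{2/3},\qquad t=\frac{\sqrt\pi}3\frac{\lambda b^2}{\sqrt f},\qquad\text{so that}\qquad t^{-3}=\frac{27\,y}{2\pi\lambda^3b^6}\asymp v^2+\frac{u^2}{\lambda^2b^6}. \tag{10}$$

We also need the Mittag-Leffler type function

$$g(z)=\frac32\sum_{j\ge1}\frac{z^{3j/2-1}}{\Gamma(3j/2)}=e^z-\frac3{2\pi}\int_0^\infty\frac{r^{3/2}e^{-rz}}{1+r^3}\,dr. \tag{11}$$

The second form follows by inverting the Laplace transform $\frac32(p^{3/2}-1)^{-1}$, which has one pole and a branch cut. It shows that $g(z)e^{-z}$ is strictly concave and increases from 0 to 1. In particular, $\ln g$ is strictly concave.

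Insert $j-1$ cuts into a run of length $L$, leaving pieces $m_1,\dots,m_j$. Fix the gap lengths, which are at least 1. For $x_l\in[m_l,m_l+1]$, $l<j$, the remainder $x_j=L-\sum_{l<j}x_l$ is at least $m_j$. Thus

$$\sum\prod_l\sqrt{m_l}\le\int_{\sum x_l=L}\prod_l\sqrt{x_l}=\frac{\Gamma(3/2)^jL^{3j/2-1}}{\Gamma(3j/2)}.$$

Multiplying by $\lambda y^{j-1}$ and summing over $j$, we find

$$\text{weight of a run, summed over its cuts}\ \le\ b^{-2}\,t\,g(fL). \tag{12}$$

### D. The optimal distance between walls.

An array of walls with spacing $L$ has one run and two crossing links per area $2L$. Each link contributes about $b$. This suggests the definition

$$s=\sup_{L>0}\frac{\ln[t\,g(fL)]}L. \tag{13}$$

Equation (11) gives $s\ge f$ and $\lambda b^2\sqrt L\le t\,g(fL)\le C\lambda b^2\sqrt L\,e^{fL}$. Together with Eq. (9), this yields

$$s\asymp f+(\lambda b^2)^2,\qquad bs\le C\epsilon^{2/3}. \tag{14}$$

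The ratio $s/f$ is a convex, hence continuous, function of $\ln t$. It equals 1 for $t\le1$. For $t>1$ the supremum is attained at the single point

$$L_*=z_t/f,\qquad\text{where}\quad \ln[t\,g(z_t)]=z_t\,g'(z_t)/g(z_t). \tag{15}$$

As $t\to\infty$ we have $z_t\to0$, $sL_*\to1/2$ and $L_*\sim e(\lambda b^2)^{-2}$.

The loss incurred by a run of length $L$ is the convex function

$$\Delta(L)=sL-\ln[t\,g(fL)],\qquad e^{-\Delta(L)}\le\min\big(1,\,C\lambda b^2\sqrt L\big). \tag{16}$$

Suppose $t\to t_*\in(1,\infty]$. Then $sL_*\asymp1$, and $\Delta(\xi L_*)$ converges to a strictly convex function of $\xi$ with minimum 0 at $\xi=1$. For $t_*=\infty$ this function is $(\xi-1-\ln\xi)/2$. Consequently, for every $\eta>0$,

$$\Delta(L)\ge c_\eta(1+L/L_*)\qquad\text{if } |L/L_*-1|>\eta. \tag{17}$$

## III. Structure factor at strong interchain coupling.

**Theorem.** *Consider a dilute limit in which $t\to t_*\in[0,\infty]$.*

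*(i) If $t_*>0$, then*

$$N^{-2}\ln Z=\tfrac12p_0+\tfrac12s\,[1+o(1)]. \tag{18}$$

*(ii) If $t_*>1$, then for all fixed $\alpha$ and $A$,*

$$\sup_{|r|\le AL_*}\big|G(\alpha,r)-{\rm tri}(r/L_*)\big|\to0, \tag{19}$$

*where ${\rm tri}(\xi)=1-2|\xi|$ for $|\xi|\le1$, continued with period 2. The distribution of $(k_x,L_*k_y)$ under $\nu$ converges weakly to*

$$\sum_{j=\pm1,\pm3,\dots}\frac4{\pi^2j^2}\,\delta_{(0,\pi j)}. \tag{20}$$

*In particular, the Ortho-II Bragg weight $\nu(\{0\})$ tends to zero.*

*(iii) If $0<t_*\le1$, then $G(\alpha,r)\to1$ uniformly for $|r|\le A/f$, for all fixed $\alpha$ and $A$.*

*(iv) If $t_*=0$, there is Ortho-II long-range order, with $\nu(\{0\})\ge1-Ct$.*

**Proof.** Part (iv) is proved in Appendix C, so let $t_*>0$. Call a run a *tip* if its ends are joined by a turning link. Let $\bar Y$ count the wrong bonds of the skeleton, and put $\beta=\sqrt{s/b}$. By Eq. (14), $s\ll\beta\ll1/b$. Define

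$$D=\#\{\text{turning links of the skeleton}\}+\beta\bar Y+\tfrac12\sum_{\text{runs that are not tips}}\Delta(L)\ \ge0. \tag{21}$$

Appendix A bounds $N^{-2}\ln\sum We^D$ from above by the right-hand side of Eq. (18). Appendix B bounds $N^{-2}\ln Z$ from below by the same expression. This proves (i). By Jensen's inequality it also gives

$$\langle D\rangle\le\ln\langle e^D\rangle=o(s)N^2. \tag{22}$$

*Reduction to the skeleton.* Multiply $u$ and $v$ by $e^{1/2b}$. This changes $b$ by a factor between 1 and 4, and changes $t$ by a bounded factor. Appendix A, with Eqs. (7) and (14), then gives $\ln\sum We^{Y/2b}\le o(1/b)N^2$. Since $\ln Z\ge0$ up to boundary terms, Jensen's inequality yields

$$\langle Y\rangle=o(1)N^2. \tag{23}$$

Every site of an island or a side CF lies on a wrong bond. Every site of a gap lies on a wrong bond or next to a side CF. So the skeleton differs from the configuration on a vanishing fraction of the sites. Moreover, $\sigma_{\alpha,i}\ne\sigma_{\alpha+1,i}$ only on wrong bonds. It therefore suffices to treat $\alpha=0$ and to work with the skeleton.

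*Part (ii).* Fix a small $\eta$ and a large $A'$. A *window* consists of two adjacent chains over a height $H=\lfloor A'L_*\rfloor$. Call it regular if three conditions hold:

1. No turning link between the two chains meets it.
2. Every run that meets it has $|L/L_*-1|\le\eta$.
3. It contains at most $1/\beta$ wrong bonds.

An object of length $L$ meets at most $2(H+L)$ windows. The total length of the turning links, and hence of the tips, is at most $\bar Y$. So by Eqs. (17) and (22), the first two conditions fail for an expected fraction $o(1)$ of the windows. The mean number of wrong bonds in a window is $H\langle\bar Y\rangle/N^2=o(1/\beta)$, so the same is true of the third.

Inside a regular window, all links are crossing and have length at most $1/\beta=o(L_*)$. A vacancy interval of one chain therefore matches a run of the other, up to $o(L_*)$. Conditions 2 and 3 also exclude stretches of length $2L_*$ without ends. Hence, away from the edges of the window, $\sigma$ is a square wave along each chain, with every half-period within $2\eta L_*$ of $L_*$.

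The average of $\sigma_i\sigma_{i+r}$ over such a window is ${\rm tri}(r/L_*)$, up to an error which vanishes with $\eta$ and $1/A'$, uniformly for $|r|\le AL_*$. This proves Eq. (19).

The uniform convergence near $r=0$ makes the distributions of $L_*k_y$ tight. Their characteristic functions therefore converge to the triangle wave, whose Fourier series is Eq. (20).

*Part (iii).* For $L\le A/f$ we have $\Delta(L)\ge-\ln t-\ln[g(A)e^{-A}]\ge c_A>0$. By Eq. (22), such runs number $o(f)N^2$ on average, tips included. Longer runs number at most $fN^2/A$. Since $A$ is arbitrary, the density of ends is $o(f)$, and the claim follows. ∎

## IV. The low-temperature phase diagram.

### A. Fixed chemical potential.

Let $T\to0$ with $0<\mu<2V_3$ fixed. Then $b\to1$, and Eq. (10) gives $t^{-3}\asymp v^2+e^{(2\phi_2-\mu)/T}$. There are two regimes.

- For $\mu<2\phi_2$, the Ortho-II Bragg weight tends to 1.
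- For $2\phi_2<\mu<2V_3$, it tends to 0. The satellites (20) appear, with

$$L_*\sim\exp(1+2\phi_2/T). \tag{24}$$

In the second regime Ortho-II is still the ground state, yet it loses its Bragg weight at arbitrarily low temperature.

The length (24) is the minimizer of $\phi(m)$ noted in Refs. [4,7]. For independent chains, Ref. [4] showed that configurational entropy replaces this optimum by a broad distribution. The interchain repulsion restores it as a sharp half-period.

### B. Fixed oxygen content.

Put $\delta=x-\frac12>0$ and

$$\delta_1=\frac{3\sqrt\pi}8\,e^{-(5V_3+\phi_2)/6T}.$$

Let $T\to0$ and $\delta\to0$, with $\delta/\lambda\to\infty$ and $\delta_1/\delta$ bounded. Write $v=e^{-h/2}$, and define $h_0$ by

$$\delta=\frac{3\sqrt\pi}8\,\lambda h_0^{-5/2}. \tag{25}$$

For $h\asymp h_0$ we have $b\sim2/h\to\infty$, $\epsilon\asymp\delta$ and $u\sim e^{-V_3/T}$. This is a dilute limit. The sums in Eq. (8) become integrals, and the cross term $O(u\epsilon)$ is negligible. We obtain $y\sim\lambda(u^2+J\lambda^2h^{-6})$, where

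$$J=\int_0^\infty e^{-\xi}\varphi(\xi)^2d\xi=\frac{128}{15}-\frac{29\pi}{16}\approx2.84,\qquad \varphi(\xi)=\int_0^\infty r\sqrt{r+\xi}\,e^{-r}dr. \tag{26}$$

To evaluate $J$, write $\varphi=\frac32\sqrt\xi+(\frac34-\frac\xi2)e^\xi\Gamma(\frac12,\xi)$. Integrate the term with $\Gamma(\frac12,\xi)^2$ by parts, and use $\int_0^\infty\xi^{a-1}\Gamma(\frac12,\xi)d\xi=\Gamma(a+\frac12)/a$.

Equation (10) now gives $t\asymp1$. Thus $s\asymp\epsilon^2/b$, which is negligible beside $p_0\sim\Gamma(3/2)\lambda h^{-3/2}$. The function $N^{-2}\ln Z$ is convex in $h$, and its derivative is $\frac12-x$. We may therefore differentiate the asymptotics (18), and we find that the content $\frac12+\delta$ corresponds to $h\sim h_0$. Substitution into Eq. (10) gives

$$t^3\sim\frac{128\pi/27}{J+(\delta_1/\delta)^{12/5}}. \tag{27}$$

For $V_3<\phi_2$, the splitting therefore sets in at

$$\delta\sim(128\pi/27-J)^{-5/12}\,\delta_1\approx0.35\,\delta_1.$$

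For $V_3\ge\phi_2$ we have $\delta_1\le\lambda$, so the whole range considered is split.

When $\delta\gg\delta_1$, the parameter $t$ tends to the pure number

$$t_0=(128\pi/27J)^{1/3}\approx1.74.$$

The inequality $t_0>1$ does not depend on the closed form of $J$, because the Cauchy–Schwarz inequality gives $\varphi^2\le2+\xi$ and hence $J\le3$. Equations (10), (15) and (25) then yield

$$L_*\sim\frac{9t_0^2z_{t_0}}{16\pi}\Big(\frac{3\sqrt\pi}{8\delta}\Big)^{8/5}e^{2\phi_2/5T}\approx0.096\,(x-\tfrac12)^{-8/5}e^{2\phi_2/5T}. \tag{28}$$

Here $z_{t_0}\approx0.34$, as follows from the first four terms of the series (11).

At any fixed $\delta$, both $\lambda/\delta$ and $\delta_1/\delta$ vanish as $T\to0$. So for every $V_3>0$, Eqs. (20) and (28) hold in the limit $T\to0$ followed by $x\downarrow\frac12$. In particular,

$$\lim_{x\downarrow1/2}\ \limsup_{T\to0}\ \nu(\{0\})=0. \tag{29}$$

## V. Concluding remarks and summary.

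We have determined the structure factor of model (1) in a regime beyond the reach of the expansion in $V_3/T$.

- The Ortho-II reflection splits exactly when the limit of $t$, Eq. (10), exceeds 1.
- The satellites lie at $(1/2,\,j/2L_*)$ in reciprocal lattice units, with $j$ odd. The first pair carries a fraction $8/\pi^2$ of the superstructure intensity.
- At low temperature and $x$ slightly above 1/2, the splitting is proportional to $(x-\frac12)^{8/5}e^{-2\phi_2/5T}$.
- The effect is due entirely to the logarithm. If $\sqrt m$ is dropped from Eq. (2), Appendix C proves Ortho-II order throughout the dilute limit.

The results are asymptotic. We have shown that the Ortho-II Bragg weight tends to zero in the split regime, but not that it vanishes identically at a given temperature. We have not resolved the line shape of the satellites on scales finer than $1/L_*$; by analogy with Ref. [8] one expects power laws. For $0<t_*\le1$ we have proved the absence of splitting on the scale $f$, but not long-range order.

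Finally, Eq. (1) has been taken as the definition of the model at all lengths. Oxygen freezes near room temperature, so we do not claim that real crystals reach this limit.

## Appendix A.

We prove the upper bound on $\sum We^D$. Fix $0<\eta<1$.

*Summation over islands and cuts.* At most half of the sites are vacancies with oxygen on both sides. By Eq. (7), the islands contribute at most $e^{p_0N^2/2}$. Dropping the exclusions between cuts on different chains and using Eq. (12), we get

$$\sum We^D\le e^{p_0N^2/2}\sum_{\rm skeletons}e^D\prod_{\rm links}\omega(d)\prod_{\rm runs}b^{-2}e^{sL-\Delta(L)}. \tag{A.1}$$

*Weights of runs.* Extract $e^{(1+\eta)sL}$ from every run. The total length of the runs is at most $(N^2+\bar Y)/2$. The extracted factors thus multiply to at most $\exp[(1+\eta)sN^2/2+\beta\bar Y]$.

A run which is not a tip retains, together with its share of $e^D$, the factor

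$$b^{-2}e^{-\Delta(L)/2-\eta sL}\le(\tau/b)^2,\qquad \tau=\tau(\eta)<1. \tag{A.2}$$

Indeed, by Eq. (16), either $e^{-\Delta}\le1/4$ or $L\ge c(\lambda b^2)^{-2}$. In the second case $sL\ge c$ by Eq. (14). Moreover, if $L\le Rb$ with $R$ fixed, Eq. (16) improves the bound (A.2) by a factor

$$C_\eta(\epsilon\sqrt R)^{1/2}=o(1). \tag{A.3}$$

A tip retains at most $(\tau/b)^2C_\eta\lambda b^2\sqrt L$.

*Weights of links.* Apart from boundary terms, there are two links per run. We give a factor $\tau/b$ to each link, and the extra factor of a tip to its turning link. With $\hat\omega(d)=\omega(d)e^{2\beta|d|}$, the links then weigh at most

- $(\tau/b)\,\hat\omega(d)$ if crossing;
- $(C/b)\,\hat\omega(d)$ if turning with $d<0$;
- $C_\eta\lambda b\sqrt d\;\hat\omega(d)$ if turning with $d>0$.

Recall that $\beta b\to0$. Each crossing weight is at most $1/b$, and their sum over $d$ is at most some $\tau_1<1$. The turning weights sum to at most $C_\eta\theta$, where $\theta=u/b+\epsilon v\to0$.

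A skeleton is determined by its loops. Hence the sum over skeletons is at most the exponential of the total weight of single loops. By Eqs. (9) and (10),

$$\theta^2/b\le Cy/(\lambda b^2)\le Cf/t=O(s).$$

It therefore remains to show that the loop weight per site is $o(\theta^2/b)$.

*Summation over loops.* A loop confined to one chain has only consecutive ends linked, so it has two ends and is an island or a cut. A loop of the skeleton therefore has an even number $k\ge2$ of crossing links. It also has $j\ge2$ turning links, one at each horizontal extreme.

Given one end, the loop is specified by the kinds and displacements of its links. One crossing displacement is fixed by closure. So the weight per site is at most

$$\frac2b\binom{k+j}j(C_\eta\theta)^j\,\tau_1^{\,k-1}. \tag{A.4}$$

The terms with $j\ge3$ sum to $O(\theta^3/b)$, and those with $j=2$ to $O(\theta^2/b)$.

Now let $j=2$ and fix a large $k_0$. Loops with $k>k_0$, or with a link longer than $k_0b$, contribute a fraction of $\theta^2/b$ which vanishes as $k_0\to\infty$. A crossing link with $d<0$ supplies an extra factor $O(u)$. In both estimates we use a different crossing link for closure.

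The remaining loops have height at most $Rb$, with $R=R(k_0)$, and $d\ge0$ on all crossing links. Such a loop meets each of its chains twice. Links between the same two chains do not interlace, so the loop has a lower and an upper branch. Starts and stops alternate along the lower branch.

Suppose that the lower end is a start on some chain other than the two extreme ones. The run which begins there is not a tip and has length at most $Rb$. The loop then receives the factor (A.3), and all such loops contribute $o(\theta^2/b)$.

Otherwise the lower end is a stop on every non-extreme chain. By alternation, the loop then meets two or three chains. Exactly one of them has a stop below a start, and the others carry tips. Since $d\ge0$, the tips cover this gap. The loop is thus a cut, which a skeleton does not contain.

Letting $k_0\to\infty$ after the dilute limit, we conclude that

$$N^{-2}\ln\sum We^D\le\tfrac12p_0+\tfrac12(1+\eta)s+o(s).$$

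Since $\eta$ is arbitrary, this is the required bound.

## Appendix B.

We prove the lower bound on $Z$. Take $L=\lfloor z/f\rfloor$, where $z=z_t$ if $t_*>1$ and $z$ is a large constant otherwise. Put $\rho=\lceil b\epsilon^{-1/3}\rceil$. By Eqs. (7) and (14), the quantities $b/\rho$, $\rho/L$ and $\rho p_0$ all tend to zero. We build configurations in three steps and impose the frame afterwards, at a boundary cost.

*Walls.* Near each multiple $jL$, place one end on every chain, with starts and stops alternating in both directions. Put the starts at heights $jL-a$ and the stops at heights $jL+a'$, where $|a|,|a'|\le\rho$. Keep only links with $d=a+a'\ge0$.

One wall has the weight $\langle{\bf 1},M^N{\bf 1}\rangle$. Here $M$ is the symmetric matrix with $M_{aa'}=v^{a+a'}$ for $a+a'\ge0$, and zero otherwise. Its mean row sum is at least

$$\sum_{d\ge0}v^d\Big(1-\frac d{2\rho+1}\Big)=b\,[1-o(1)].$$

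Since $N$ is even, Jensen's inequality for the spectral measure of $M$ shows that the wall weighs at least $\{b[1-o(1)]\}^N$.

*Cuts.* Proceeding from left to right, insert at most $j_0$ cuts of height at most $\rho$ into each run. Keep them at least $5\rho$ from the walls, from each other, and from the cuts two chains to the left.

The permitted shapes have total weight $y[1-o(1)]$. The forbidden positions form a fraction $O(j_0\rho/L)$ of the run. The sums over positions are therefore Riemann sums for the integrals preceding Eq. (12), uniformly in the earlier choices. A run weighs at least $b^{-2}t\,g_{j_0}(z)[1-o(1)]$, where $g_{j_0}$ consists of the first $j_0+1$ terms of the series (11).

*Islands.* In each vacancy interval between two walls, discard the sites within $3\rho$ of a wall or a cut. At most $2j_0+1$ intervals remain, with total length $L-O(j_0\rho)$ and with oxygen on both sides. By Eq. (7), their islands contribute at least $e^{p_0L}[1-o(1)]$.

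Different choices give different configurations, because the decomposition of Section II recovers them. Hence

$$N^{-2}\ln Z\ge\tfrac12p_0+\frac{\ln[t\,g_{j_0}(z)]-o(1)}{2L}.$$

Now let $j_0\to\infty$. The convergence $g_{j_0}/g\to1$ is uniform for bounded $z$, which gives the required bound when $t_*>1$. When $t_*\le1$, also let $z\to\infty$ and use $s\sim f$.

## Appendix C.

We prove part (iv) by the Peierls argument with Dobrushin's shift [11]. An additional estimate is needed to control the factors $\sqrt m$.

*Long CFs are rare.* Divide the interior of each chain into segments of $\ell$ sites. Suppose a segment is full. At least $\ell/4$ of its atoms are at distance at least $\ell/4$ from both edges. Removing any one of them multiplies $W$ by at least $c\lambda u^2\sqrt\ell$.

We can therefore choose $\ell\asymp(\lambda u^2)^{-2/3}$ so that a segment is full with probability at most $1/4$, whatever the configuration outside it. Any $j$ specified segments are then all full with probability at most $4^{-j}$.

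*The shift.* Suppose $\sigma_{\bf r}=-1$. Let $\Omega$ be the nearest-neighbour cluster of negative sites containing $\bf r$, with its holes filled. Its boundary $\partial\Omega$ is a simple closed curve, with $\sigma=-1$ just inside and $\sigma=+1$ just outside. Its vertical edges are wrong bonds; call their total weight $\omega(\partial\Omega)$. Its $2k$ horizontal edges are ends of CFs.

Define a configuration $n'$ by moving the contents of $\Omega$ one chain to the left and setting $\sigma=+1$ on the vacated sites. The overwritten sites outside $\Omega$ keep their values. The curve $\partial\Omega$ disappears, while every other wrong bond and end is either unchanged or translated. For fixed $\Omega$, the map $n\mapsto n'$ is injective.

Each CF of $n$ has an image, itself or its translate, which lies inside a CF of $n'$. Each CF of $n'$ contains an image, as one sees by looking at one of its ends. CFs with no end on $\partial\Omega$ map onto distinct whole CFs of $n'$.

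Cancel each CF of $n'$ against one preimage, choosing a preimage with no end on $\partial\Omega$ when there is one. Since $n'$ has $k$ fewer CFs, exactly $k$ are left over, and each of them ends on $\partial\Omega$. If their lengths are $m_1,\dots,m_k$, then

$$W(n)\le W(n')\,\omega(\partial\Omega)\prod_{l=1}^k\lambda\sqrt{m_l}. \tag{C.1}$$

Let $j_l$ be the number of full segments in the image of the $l$-th leftover CF, so that $m_l\le(j_l+2)\ell$. These segments are determined by $j_l$ and by the end on $\partial\Omega$. A segment lies in at most two images, one from inside $\Omega$ and one from outside. So $n'$ has at least $\frac12\sum j_l$ specified full segments. Summing over the at most $4^k$ choices of ends and over the $j_l$, we get

$${\rm Prob}(\Omega)\le\omega(\partial\Omega)\Big(4\lambda\sqrt\ell\sum_{j\ge0}\sqrt{j+2}\;2^{-j}\Big)^k=\omega(\partial\Omega)\,(C\lambda\sqrt\ell)^k. \tag{C.2}$$

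*Summation over curves.* A curve around $\bf r$ crosses the row of $\bf r$ within $k$ steps to its right. From there it is specified by $2k$ vertical displacements and $2k$ choices of left or right, the last vertical piece being fixed by closure. Each displacement sums to at most $\sum_d\max(u,v)^{|d|}\le4b$. Thus, when $\lambda b^2\sqrt\ell$ is small,

$${\rm Prob}(\sigma_{\bf r}=-1)\le\sum_{k\ge1}k\,(C\lambda b^2\sqrt\ell)^k\le C'\lambda b^2\sqrt\ell.$$

If $t\to0$, Eq. (10) gives $\lambda b^2\sqrt\ell\asymp t$. Hence $G\ge1-Ct$ at all separations. Since $\nu(\{0\})$ is the large-scale average of $G$, part (iv) follows.

If the factors $\sqrt m$ are absent from the model, the same proof works with $\ell$ replaced by 1. It then requires only that $\lambda b^2\le\epsilon$ be small.
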